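\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\K{\mathbb K}
\def\S{\mathbb S}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Convex bodies of constant $p$-curvature]{A short proof of uniqueness for the $L_p$-Minkowski problem: the constant $p$-curvature case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a $C^4$ convex body in $\R^{n+1}$, $n\geq2$, whose Gauss curvature and positive support function are related by $K=u^{1-p}$ with $1-n\leq p<1$, is the unit ball. In $\R^3$ this contains the theorem of Huang, Liu and Xu, without their pinching condition. The statement is known from the work of Brendle, Choi and Daskalopoulos, who use two auxiliary functions. We show that one of them is a subsolution on the whole sphere, so that a single maximum principle argument suffices and no cases need to be distinguished.
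\end{abstract}

\maketitle

\section{Introduction}

Lutwak's $L_p$-Minkowski problem \cite{L} asks for a convex body $\K\subset\R^{n+1}$ with a prescribed $L_p$-surface area measure. For smooth bodies having the origin as an interior point, one looks for a support function $u>0$ with
\begin{equation}\label{MAf}
\det\,(u_{ij}+u\delta_{ij})=fu^{p-1}\quad\mbox{on }\S^n,
\end{equation}
where $f>0$ is given. We refer to \cite{CW,S} for the existence theory. For $p>1$, uniqueness comes from the Brunn-Minkowski-Firey inequality \cite{L}. That inequality fails for $p<1$, and \eqref{MAf} can then have several solutions \cite{JLW}.

Our subject is the case of constant $f$. Lutwak, Yang and Zhang conjectured (see \cite{HLX}) that for $-n-1<p<1$ a $C^4$ convex body with constant $p$-curvature,
\begin{equation}\label{conj}
\frac{u(x)^{1-p}}{K(x)}=c>0\quad\mbox{for all }x\in\S^n,
\end{equation}
is a ball. Here $K(x)$ is the Gauss curvature of $\partial\K$ at the point with outer normal $x$. A dilation reduces $c$ to $1$, and \eqref{conj} becomes
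\begin{equation}\label{MA}
\det\,(u_{ij}+u\delta_{ij})=u^{p-1}\quad\mbox{on }\S^n.
\end{equation}
Huang, Liu and Xu \cite[Theorem 1.1]{HLX} proved the conjecture in $\R^3$ for $-1\leq p\leq0$, and for $0<p<1$ when the principal curvatures satisfy an explicit pinching condition. Both assertions are contained in the case $n=2$ of the following theorem.

\begin{theorem}\label{main}
Let $n\geq2$ and $1-n\leq p<1$. The only positive solution $u\in C^4(\S^n)$ of \eqref{MA} is $u\equiv1$. Consequently, a $C^4$ convex body in $\R^{n+1}$ which has the origin in its interior and satisfies \eqref{conj} is the ball of radius $c^{1/(n+1-p)}$ centred at the origin.
\end{theorem}

Only the proof is new. Solutions of \eqref{MA} shrink homothetically under the flow with speed $K^\alpha$, $\alpha=1/(1-p)$, which for $\alpha=1$ is Firey's model of worn stones \cite{F}. Earlier results on these flows are due to Chow \cite{Ch}, Andrews \cite{A}, Andrews-Chen \cite{AC} and Choi-Daskalopoulos \cite{CD}, and the full conjecture was proved by Brendle-Choi-Daskalopoulos \cite{BCD}. Saroglou \cite{Sa} found another proof, based on Steiner symmetrisation. Ivaki-Milman \cite{IM} gave a very short argument from the local Brunn-Minkowski inequality. It applies when $p\leq-1$, when $p=0$, or when the centroid of $\K$ is assumed to be the origin, so it reaches only two of the exponents in $[-1,1)$ for general bodies.

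The work closest to ours is \cite{BCD}. Let $r_1\geq\dots\geq r_n$ be the principal radii and $X$ the position vector of $\partial\K$, and put $s=(n-1+p)/n$. Following \cite{CD}, that paper uses the two functions
\[
W=ur_1-\frac s2|X|^2,\qquad Z=u\sum_i r_i-\frac{ns}2|X|^2.
\]
For $-1<p<1$, the maximum points of $W$ are first shown to be umbilic. A second computation shows that $Z$ is a subsolution near umbilic points, and the strong maximum principle for $Z$ then makes the maximum set of $W$ open. The exponents $p\leq-1$ are handled by a separate algebraic inequality for the third order terms in the equation of $Z$.

We show that $W$ is itself a viscosity subsolution of a uniformly elliptic inequality on all of $\S^n$. The apparent obstacle is that the second derivatives of $r_1$ carry the factors $1/(r_1-r_i)$, which are unbounded where eigenvalues meet. Our observation is that these may be replaced by the smaller factors $1/(r_1-sr_i)$, which are bounded and still give the right sign. This removes the function $Z$, the analysis near umbilic points, the discussion of multiple eigenvalues and the division into cases.

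The function $W$, and the idea of testing $r_1$ with a rotating vector, are taken from \cite{CD,BCD}, and our computation is modelled on the one made there at a maximum point. Chen \cite{C} has already used $W$ in terms of the support function. The strong maximum principle for an extreme eigenvalue, understood in the viscosity sense, was used by Bryan-Ivaki-Scheuer \cite{BIS} to prove constant rank theorems. Our last step is Hopf's barrier argument, as extended to nonsmooth functions by Calabi \cite{Ca}. None of these results is assumed below.

Section 2 fixes the notation and records the derivatives of the equation. Section 3 proves the differential inequality for $W$ and deduces Theorem \ref{main}.

\section{Preliminaries}

\subsection{Basics of convex geometry}
Subscripts on $u$ and on other functions denote covariant derivatives in an orthonormal frame on $\S^n$. We write
\[
w_{ij}=u_{ij}+u\delta_{ij},\qquad \rho=\tfrac12\big(u^2+|\nabla u|^2\big),\qquad q=1-p.
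\]
Suppose that $\partial\K$ is $C^4$ and satisfies \eqref{conj}, so that its curvature is positive. Then the Gauss map is a $C^3$ diffeomorphism. Its inverse $X=ux+\nabla u$ is the gradient of the $1$-homogeneous extension of $u$, so $u\in C^4(\S^n)$ and $\rho=\frac12|X|^2$. The eigenvalues $r_1\geq\dots\geq r_n$ of $w$ are the principal radii, and $\det w=1/K$; see \cite[Section 2.5]{S}. It is therefore enough to prove the first assertion of Theorem \ref{main}.

From now on $u\in C^4(\S^n)$ is a positive solution of \eqref{MA}. The matrix $w$ is positive definite at a minimum point of $u$ and is never singular, so it is positive definite everywhere. If $(w^{ij})$ is its inverse, then
\[
\cL=\sum_{i,j}w^{ij}\nabla_i\nabla_j
\]
is uniformly elliptic, and the equation reads
\begin{equation}\label{log}
\log\det w=-q\log u.
\end{equation}

\subsection{Basics of differential geometry}
Let $w_{ijk}$ and $w_{ijkl}$ denote the covariant derivatives of the tensor $w$. The Ricci identities on the unit sphere give the standard rules
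\begin{equation}\label{comm}
w_{ijk}\ \mbox{is symmetric in }i,j,k,\qquad w_{11ii}=w_{ii11}+w_{11}-w_{ii}.
\end{equation}
There is no summation convention in this paper.

\begin{lemma}\label{ids}
At a point where $w=\operatorname{diag}(r_1,\dots,r_n)$, we have $\rho_i=r_iu_i$ and
\begin{align}
\cL\rho&=\sum_ir_i-nu-q\frac{|\nabla u|^2}{u},\label{Lrho}\\
\sum_i\frac{(uw_{11})_{ii}}{r_i}&=(n-q)(r_1-u)+q\frac{u_1^2}{u}
+u\sum_{i,j}\frac{w_{ij1}^2}{r_ir_j}+2\sum_i\frac{u_iw_{11i}}{r_i},\label{Lw}
\end{align}
where $(uw_{11})_{ii}$ stands for $(\nabla_i\nabla_i(uw))_{11}$.
\end{lemma}

\begin{proof}
Since $\rho_i=\sum_kw_{ik}u_k$, at the given point we have $\rho_i=r_iu_i$ and $\rho_{ii}=\sum_kw_{iik}u_k+r_i(r_i-u)$. The first derivative of \eqref{log} is $\sum_iw_{iik}/r_i=-qu_k/u$, and \eqref{Lrho} follows.

The second derivative of \eqref{log} in the direction $e_1$, combined with \eqref{comm}, gives
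\[
\sum_i\frac{w_{11ii}}{r_i}=\sum_{i,j}\frac{w_{ij1}^2}{r_ir_j}-q\frac{r_1-u}{u}+q\frac{u_1^2}{u^2}+r_1\sum_i\frac1{r_i}-n.
\]
Multiply this by $u$, and add $r_1\cL u=r_1\big(n-u\sum_i1/r_i\big)$ and $2\sum_iu_iw_{11i}/r_i$. The terms containing $\sum_i1/r_i$ cancel, and we obtain \eqref{Lw}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Our auxiliary function is the continuous function
\[
W=ur_1-s\rho,\qquad s=1-\frac qn.
\]
The assumption $1-n\leq p<1$ says exactly that $0\leq s<1$. We say that $\psi\in C^2(\S^n)$ \emph{touches $W$ from above at $x_0$} if $\psi\geq W$ on $\S^n$ and $\psi(x_0)=W(x_0)$.

\subsection{The differential inequality}

\begin{lemma}\label{key}
There is a constant $C$, depending only on $n$, $p$ and $u$, such that whenever $\psi$ touches $W$ from above at a point $x_0$,
\begin{equation}\label{sub}
\cL\psi+C|\nabla\psi|\geq(1-s)^2\frac{|\nabla u|^2}{u}\quad\mbox{at }x_0.
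\end{equation}
\end{lemma}

\begin{proof}
Choose a frame with $w=\operatorname{diag}(r_1,\dots,r_n)$ at $x_0$, and extend it by parallel transport along the geodesics issuing from $x_0$. At $x_0$ put
\[
z_i=w_{11i},\qquad a_i=r_1-sr_i .
\]
Since $0\leq s<1$,
\begin{equation}\label{ai}
a_i\geq r_1-r_i,\qquad a_i\geq(1-s)r_1>0.
\end{equation}

The tensor $P_{ij}=(\psi+s\rho)\delta_{ij}-uw_{ij}$ is positive semidefinite because $\psi\geq W$, and at $x_0$ it is diagonal with $P_{ii}=u(r_1-r_i)$. Thus $P_{11}$ attains its minimum $0$ at $x_0$, where $P_{11i}=0$ and $P_{11ii}\geq0$ for every $i$. As $\rho_i=r_iu_i$, the first of these relations is
\begin{equation}\label{grad}
uz_i=\psi_i-a_iu_i.
\end{equation}
The second can be improved for $i=1$. Along the geodesic with initial velocity $e_1$ and parameter $\tau$, let $v=e_1+\tau\sum_{i\geq2}(z_i/a_i)e_i$. The function $P(v,v)$ is nonnegative and vanishes at $\tau=0$, so its Taylor coefficient of $\tau^2$ is nonnegative. For $i\geq2$ we have $P_{1i1}=-uz_i$ by \eqref{comm} and $P_{ii}\leq ua_i$ by \eqref{ai}. Hence
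\[
0\leq\frac12P_{1111}+\sum_{i\geq2}\Big(2\frac{z_i}{a_i}P_{1i1}+\frac{z_i^2}{a_i^2}P_{ii}\Big)
\leq\frac12P_{1111}-u\sum_{i\geq2}\frac{z_i^2}{a_i}.
\]
Therefore $\sum_iP_{11ii}/r_i\geq(2u/r_1)\sum_{i\geq2}z_i^2/a_i$. By Lemma \ref{ids} and $n-q=ns$, this says that
\[
\cL\psi\geq s\sum_i(r_1-r_i)+q\frac{u_1^2+s|\nabla u|^2}{u}
+u\sum_{i,j}\frac{w_{ij1}^2}{r_ir_j}+2\sum_i\frac{u_iz_i}{r_i}+\frac{2u}{r_1}\sum_{i\geq2}\frac{z_i^2}{a_i}.
\]
Discard the nonnegative terms $s\sum_i(r_1-r_i)$ and $qs|\nabla u|^2/u$, and keep in the double sum only the terms with $i=1$ or $j=1$. We obtain $\cL\psi\geq\sum_iT_i(z_i)$, where
\[
T_1(z)=\frac{qu_1^2}{u}+\frac{uz^2}{r_1^2}+\frac{2u_1z}{r_1},\qquad
T_i(z)=\frac{2uz^2}{r_1}\Big(\frac1{r_i}+\frac1{a_i}\Big)+\frac{2u_iz}{r_i}\quad(i\geq2).
\]

Let $\zeta_i=-a_iu_i/u$, so that $z_i-\zeta_i=\psi_i/u$ by \eqref{grad}. By \eqref{ai} and the compactness of $\S^n$, the numbers $z_i$, $\zeta_i$, $1/u$ and the coefficients of the quadratic polynomials $T_i$ are bounded independently of $x_0$ and $\psi$. Consequently
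\[
\cL\psi\geq\sum_iT_i(\zeta_i)-C|\nabla\psi|.
\]
Finally, $a_1=(1-s)r_1$ and $q=n(1-s)\geq2(1-s)$ give
\[
T_1(\zeta_1)=\big[q+(1-s)^2-2(1-s)\big]\frac{u_1^2}{u}\geq(1-s)^2\frac{u_1^2}{u},
\]
while for $i\geq2$, the identity $a_i+r_i-r_1=(1-s)r_i$ and \eqref{ai} give
\[
T_i(\zeta_i)=\frac{2a_i(a_i+r_i-r_1)}{r_1r_i}\,\frac{u_i^2}{u}
=\frac{2(1-s)a_i}{r_1}\,\frac{u_i^2}{u}\geq(1-s)^2\frac{u_i^2}{u}.
\]
Summing over $i$ proves \eqref{sub}.
\end{proof}

\subsection{Completion of the proof}
We claim that $W$ is constant. Otherwise, with $M=\max W$, there are $y\in\S^n$ and $\delta>0$ such that $W\leq M-\delta$ on the cap $\{t>1-\delta\}$, where $t(x)=\langle x,y\rangle$. Let $\eta=e^{Nt}$ with $N>0$, and let $C$ be the constant of Lemma \ref{key}. Since $t_{ij}=-t\delta_{ij}$,
\[
\cL\eta-C|\nabla\eta|=N\eta\Big(N\sum_{i,j}w^{ij}t_it_j-t\sum_i\frac1{r_i}-C|\nabla t|\Big).
\]
In a neighbourhood of $-y$, the last two terms in the bracket have a positive sum. On the rest of $D=\{t\leq1-\delta\}$, the function $|\nabla t|^2=1-t^2$ has a positive lower bound. We can thus fix $N$ so large that
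\begin{equation}\label{barrier}
\cL\eta>C|\nabla\eta|\quad\mbox{on }D.
\end{equation}
Take $0<\varepsilon<\delta e^{-N}$. Then $W+\varepsilon\eta<M$ outside $D$, so $W+\varepsilon\eta$ attains its maximum $M'>M$ at some $x_0\in D$. The function $\psi=M'-\varepsilon\eta$ touches $W$ from above at $x_0$, and \eqref{sub} gives $\cL\eta\leq C|\nabla\eta|$ there. This contradicts \eqref{barrier} and proves the claim.

The constant $\psi=M$ now touches $W$ from above at every point, so \eqref{sub} yields $\nabla u\equiv0$. Equation \eqref{MA} reduces to $u^{n+1-p}=1$, and hence $u\equiv1$. \qed

\end{document}
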